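\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\RM}{\mathbb{R}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\HM}{\mathbb{H}}
\newcommand{\OM}{\mathbb{O}}
\newcommand{\QM}{\mathbb{Q}}
\newcommand{\FM}{\mathbb{F}}
\newcommand{\HP}{\mathbb{H}\mathrm{P}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\OP}{\mathbb{O}\mathrm{P}}
\newcommand{\Sph}{\mathrm{S}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\oGr}{\widetilde{\mathrm{Gr}}}
\newcommand{\KO}{\widetilde{\mathrm{KO}}}
\newcommand{\KU}{\widetilde{\mathrm{K}}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\ch}{\mathrm{ch}}
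\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\so}{\mathfrak{so}}

\newtheorem{epr}{Proposition}[section]
\newtheorem{ath}[epr]{Theorem}
\newtheorem{elem}[epr]{Lemma}
\theoremstyle{definition}
\newtheorem{ere}[epr]{Remark}

\title[Almost complex structures and homotopy types]{Almost complex structures
and the homotopy types of quaternion-K\"ahler manifolds and symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that no closed manifold with the homotopy type, or just the mod $2$
homotopy type, of a Wolf space of dimension $4n\ge 8$ other than
$\Gr_2(\CM^{n+2})$ is weakly complex, even over its $8$-skeleton. By the recent
proofs of the LeBrun--Salamon conjecture, this extends the theorem of Gauduchon,
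Moroianu and Semmelmann from positive quaternion-K\"ahler manifolds to their
whole homotopy types. We prove the corresponding result for all simply connected
compact symmetric spaces, inner or not, and for simply connected compact
homogeneous spaces of non-zero Euler characteristic. The mod $2$ homotopy type
cannot be replaced by the mod $2$ cohomology ring, even with its Steenrod
squares.
\end{abstract}

\maketitle

\section{Introduction}

The absence of almost complex structures on the quaternionic projective spaces
$\HP^n$, proved by F.~Hirzebruch \cite{h53} for $n\ge4$ and by W.~S.~Massey
\cite{m62} in general, has served as a model for a series of results on
symmetric spaces. Quaternionic Grassmannians were treated by W.~C.~Hsiang and
R.~H.~Szczarba \cite{hs64}, and most real Grassmannians by P.~Sankaran
\cite{s91} and Z.-Z.~Tang \cite{t94}.

A real vector bundle is {\em weakly complex} if it is stably isomorphic to a
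complex one, and a manifold (always smooth, possibly of odd dimension) is weakly
complex if its tangent bundle is. P.~Gauduchon, A.~Moroianu and U.~Semmelmann
\cite{gms} proved that the only weakly complex compact quaternion-K\"ahler
manifolds of positive scalar curvature and dimension $4n\ge8$ are the
Grassmannians $\Gr_2(\CM^{n+2})$. They also dealt with the inner symmetric
spaces, up to one case which was settled in \cite{ms14}, where homogeneous spaces
of positive Euler characteristic are studied as well. Connected sums of
quaternionic projective spaces were recently treated by S.~Mandal \cite{m26}.

The obstruction used in \cite{gms} is the parity of an index, computed from
rational Pontryagin classes. These classes are preserved by homeomorphisms, but
not by homotopy equivalences. In fact, since $b_4>0$, simply connected surgery
produces infinitely many pairwise non-homeomorphic closed manifolds in the
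homotopy type of each of the above quaternion-K\"ahler manifolds. Moreover,
being almost complex or weakly complex is not in general a property of the
homotopy type, cf.\ \cite{k69} and Theorem \ref{sharp}(iii) below. Our aim is to
show that the non-existence results nevertheless depend only on the homotopy
type, and only on its part at the prime $2$.

We say that two closed manifolds $M$ and $N$ have the same {\em mod $2$ homotopy
type} if there are a CW complex $Z$ and maps $M\to Z\leftarrow N$ inducing
isomorphisms in homology with coefficients in $\FM_2$. This holds if $M$ and $N$
are homotopy equivalent, or if some map between them is an isomorphism in mod $2$
homology, or if they are simply connected with equivalent $2$-completions.

The symmetric quaternion-K\"ahler manifolds of positive scalar curvature are the
{\em Wolf spaces} \cite{w65}. In dimension $4n\ge8$ they are:
\begin{enumerate}
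\item[(i)] the spaces $\HP^n$ and $\Gr_2(\CM^{n+2})$;
\item[(ii)] the oriented real Grassmannians $\oGr_4(\RM^{n+4})$, $n\ge3$;
\item[(iii)] $\G_2/\SO(4)$ and the four spaces of Cartan types FI, EII, EVI, EIX.
\end{enumerate}
Our main result is the following.

\begin{ath}\label{main}
Let $M^{4n}$, $n\ge2$, be a Wolf space other than $\Gr_2(\CM^{n+2})$, and let $N$
be a closed manifold with the mod $2$ homotopy type of $M$. Then $N$ is not
weakly complex. More precisely, the restriction of $\T N$ to the $8$-skeleton of
$N$ is not weakly complex.
\end{ath}

The LeBrun--Salamon conjecture, proved in the recent preprints \cite{oai} and
\cite[Theorem 1.1]{hlw}, states that every compact connected quaternion-K\"ahler
manifold of positive scalar curvature and dimension at least $8$ is homothetic to
a Wolf space. Combined with it, Theorem \ref{main} applies to {\em every} manifold
$M$ covered by \cite[Theorem 1.1]{gms}. We use these preprints for no other
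purpose, and for odd $n$ they are not needed, cf.\ Remark \ref{odd}.

By general position, $N$ does not become weakly complex when a subpolyhedron of
codimension at least $9$ is removed. The number $8$ is optimal: the $7$-skeleton
of $\HP^n$ is $\Sph^4$, over which every bundle is weakly complex. For $n=2$ the
theorem follows from the classical obstruction theory in dimension $8$
\cite{t67}, \cite{h70}; the new cases are $n\ge3$.

Our method also applies to non-inner symmetric spaces, on which the indices of
the homogeneous operators used in \cite{gms} all vanish.

\begin{ath}\label{sym}
For a simply connected compact symmetric space $M$ the following are equivalent:
\begin{enumerate}
\item[(i)] some closed manifold with the mod $2$ homotopy type of $M$ is weakly
complex over its $9$-skeleton;
\item[(ii)] every irreducible factor of $M$ is a sphere, a Hermitian symmetric
space, a Lie group or $\SU(4)/\SO(4)$;
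\item[(iii)] $M$ is weakly complex.
\end{enumerate}
If $M$ is inner, the $9$-skeleton may be replaced by the $8$-skeleton.
\end{ath}

The inner case extends to all homogeneous spaces of equal rank:

\begin{ath}\label{hom}
Let $M$ be a simply connected compact homogeneous space with $\chi(M)\ne0$. If
some closed manifold with the mod $2$ homotopy type of $M$ is weakly complex over
its $8$-skeleton, then $M$ is weakly complex.
\end{ath}

One would like to go further and replace the homotopy type in Theorem \ref{main}
by the cohomology ring. With rational coefficients this already fails for $\HP^3$
\cite{mi22}. Our last result shows that with coefficients in $\FM_2$ it can be
done for $\HP^n$, but not for all Wolf spaces. It also shows that weak complexity
does not pass from a symmetric space to the other manifolds in its homotopy type.

\begin{ath}\label{sharp}
\begin{enumerate}
\item[(i)] No closed manifold with the mod $2$ cohomology ring of $\HP^n$,
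$n\ge2$, is weakly complex.
\item[(ii)] There is a simply connected closed weakly complex manifold whose mod
$2$ cohomology is isomorphic, as an algebra over the Steenrod algebra, to that of
the Wolf space $\oGr_4(\RM^8)$.
\item[(iii)] There is a closed manifold which is homotopy equivalent to the
Hermitian symmetric space $\Gr_2(\CM^8)\times\CP^1$ and is not weakly complex.
\end{enumerate}
\end{ath}

We do not know whether the integral cohomology ring suffices for every Wolf space
in Theorem \ref{main}.

The idea of using the parity of a twisted Dirac index comes from \cite{gms}. We
compute the index not on $M$ but on $8$-dimensional spin manifolds mapping to
$M$, mostly $\HP^2$ and $\G_2/\SO(4)$. In this dimension its parity is invariant
under the odd Adams operations. By the work of J.~F.~Adams \cite{a65} it then
depends only on the stable fibre homotopy type of $\T M$, whose homotopy
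invariance is a theorem of M.~F.~Atiyah \cite{a61}.

\section{Proof of Theorem \ref{main}}\label{smain}

Let $X$ be a finite connected complex. We denote a vector bundle and its stable
class in $\KO(X)$ or $\KU(X)$ by the same letter. Let $r:\KU(X)\to\KO(X)$ be the
realification and write $\xi\equiv\xi'$ if $\xi-\xi'$ lies in the image of $r$.
Thus $\xi$ is weakly complex if and only if $\xi\equiv0$. Note that
$2\xi=r(\xi^\CM)\equiv0$ for every $\xi$.

Let $BF$ be the classifying space of stable spherical fibrations and let
$J:\KO(X)\to[X,BF]$ map a vector bundle to its sphere bundle. We call the elements
of
$$\CC(X):=r\KU(X)+\ker J$$
{\em $J$-complex}. This notion is preserved by pull-back, and a $J$-complex bundle
has the Stiefel--Whitney classes of some complex bundle.

We need two facts about the Adams operations $\psi^k$. First, for any prescribed
$e\ge1$, the group $\ker J$ is contained in the subgroup generated by the elements
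$k^e(\psi^k-1)y$, with $k\in\ZM$ and $y\in\KO(X)$
\cite[II, Theorem 6.1 and III, Theorem 1.1]{a65}. Second, for given $k$ and $y$,
the element $k^e(\psi^k-1)y$ belongs to $\ker J$ when $e$ is large (the Adams
conjecture \cite{q71}). Since $2\KO(X)\subset r\KU(X)$, they imply
\begin{equation}\label{adams}
\CC(X)=r\KU(X)+\sum_{k\ \mathrm{odd}}(\psi^k-1)\KO(X).
\end{equation}

We say that a closed connected manifold $M$ is {\em $k$-obstructed} if $\T M$ is
not $J$-complex over the $k$-skeleton of $M$. By cellular approximation, this is
the case as soon as $f^*\T M\notin\CC(X)$ for some map $f:X\to M$ with
$\dim X\le k$. The next statement is a $2$-adic form of Atiyah's theorem.

\begin{epr}\label{inv}
If $M$ is $k$-obstructed, then so is every closed manifold $N$ with the mod $2$
homotopy type of $M$. In particular, $\T N$ is not weakly complex over the
$k$-skeleton of $N$.
\end{epr}

\begin{proof}
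The Whitney sum makes $BU\to BF$ an infinite loop map \cite{bv68}. Let $bu\to bf$
be the corresponding map of connective spectra and $c$ its cofibre. The homotopy
groups of $bf$ are finite, so $bf$ is the product of its $p$-primary parts; we
write $\beta_{(2)}$ for the $2$-primary component of a stable spherical fibration
$\beta$. Recall from \cite{b79} that a mod $2$ homology isomorphism between
bounded below spectra induces an equivalence of their $2$-completions, hence an
isomorphism in every cohomology theory represented by a $2$-complete spectrum.

Let $M\to Z\leftarrow N$ be mod $2$ homology isomorphisms, $d$ the common
dimension of $M$ and $N$, and $\nu_M=-J(\T M)$, $\nu_N=-J(\T N)$ the normal
fibrations. As the $2$-primary part of $bf$ is $2$-complete, there is a stable
spherical fibration $\alpha=\alpha_{(2)}$ over $Z$ with
$\alpha|_N=(\nu_N)_{(2)}$. We claim that $\alpha|_M=(\nu_M)_{(2)}$.

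Let $P$ be a closed connected $d$-manifold, $\beta$ a stable spherical fibration
over $P$, and $P^\beta$ its Thom spectrum, with Thom class in degree $0$. Atiyah
duality \cite{a61} identifies $\pi_d(P^\beta)$ with the group of stable maps
$P^{\nu_P-\beta}\to\Sph^0$, and the Hurewicz map
\begin{equation}\label{hur}
\pi_d(P^\beta)\to H_d(P^\beta;\FM_2)=\FM_2
\end{equation}
with the mod $2$ degree on a fibre. A map of odd degree exists exactly when
$\nu_P-\beta$ becomes trivial after fibrewise localization at $2$, that is, when
$(\nu_P-\beta)_{(2)}=0$, cf.\ \cite[Chapter 4]{s70}. On the other hand, the
surjectivity of \eqref{hur} depends only on the $2$-completion of the finite
spectrum $P^\beta$, since completion tensors its homotopy groups with the $2$-adic
integers. By the Thom isomorphism, $M^\alpha\to Z^\alpha\leftarrow N^\alpha$ are
mod $2$ homology isomorphisms. As \eqref{hur} is onto for $N^\alpha$, it is onto
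for $M^\alpha$, and the claim follows.

Let $c_k$ be the $k$-th Postnikov section of $c$ and $o(P)\in c_k^0(P)$ the image
of $\nu_P$. The bundle $\T P$ is $J$-complex over the $k$-skeleton $P^{(k)}$ if
and only if $\nu_P$ maps to zero in $c^0(P^{(k)})$, that is, if and only if
$o(P)=0$. Since $2\T P\equiv0$, we have $2o(P)=0$. Hence $o(P)$ is also the image
of $(\nu_P)_{(2)}$. Moreover, $c^0_k(P)$ being finitely generated, $o(P)$ vanishes
if and only if its image in $\hat c_k^0(P)$ does, where $\hat c_k$ is the
$2$-completion of $c_k$. By the claim, the images of $o(M)$ and $o(N)$ correspond
under the isomorphisms $\hat c_k^0(M)\cong\hat c_k^0(Z)\cong\hat c_k^0(N)$.
\end{proof}

Let now $X$ be a closed connected spin manifold of dimension $8$. For
$\xi\in\KO(X)$, viewed as a virtual bundle of rank $0$, let $\ind(\xi)\in\ZM$ be
the index of the Dirac operator twisted by $\xi^\CM$. Since
$\ch_2(\xi^\CM)=p_1(\xi)$, the Atiyah--Singer formula gives
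\begin{equation}\label{as}
\begin{split}
\ind(\xi)&=\big(\ch_4(\xi^\CM)-\tfrac1{24}p_1(X)\ch_2(\xi^\CM)\big)[X]\\
&=\big(\tfrac1{12}(p_1(\xi)^2-2p_2(\xi))-\tfrac1{24}p_1(X)p_1(\xi)\big)[X].
\end{split}
\end{equation}

\begin{epr}\label{crit}
If $\xi$ is $J$-complex, then $\ind(\xi)$ is even. Moreover, $\ind(\T X)$ has the
parity of $\chi(X)$.
\end{epr}

\begin{proof}
For $\theta\in\KU(X)$ we have $(r\theta)^\CM=\theta+\bar\theta$. The two summands
have the same $\ch_2$ and $\ch_4$, hence the same index, so $\ind(r\theta)$ is
even. As $\psi^k$ multiplies $\ch_j$ by $k^j$, formula \eqref{as} gives
$$\ind(\psi^ky-y)=(k^4-1)\,\ind(y)+\tfrac1{24}(k^4-k^2)\,p_1(X)p_1(y)[X].$$
For odd $k$, the number $k^4-1$ is even and $24$ divides $k^4-k^2$. The class
$p_1(X)$ reduces mod $2$ to $w_2(X)^2=0$. The right-hand side is therefore even,
and \eqref{adams} proves the first assertion. For the second, the formulas
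$\hat{\mathrm A}=(7p_1^2-4p_2)/5760$ and $\mathrm{sign}=(7p_2-p_1^2)/45$ yield
$$\ind(\T X)=\tfrac1{24}(p_1^2-4p_2)[X]=16\,\hat{\mathrm A}(X)-\mathrm{sign}(X),$$
and the signature has the parity of the Euler characteristic.
\end{proof}

We now show that the spaces in Theorem \ref{main} are $8$-obstructed. The same
arguments cover several other symmetric spaces, which we include for later use.

\subsection{The quaternionic Grassmannians $\Gr_p(\HM^{p+q})$, $p\ge1$, $q\ge2$}
\label{quat}
Embed $\HP^2$ by $L\mapsto L\oplus\HM^{p-1}$. The tangent bundle of the
Grassmannian restricts to
$\mathrm{Hom}_\HM(L\oplus\HM^{p-1},L^\perp\oplus\HM^{q-2})$, which is the sum of
$\T\HP^2$ and of quaternionic bundles. Since $\HP^2$ is spin with $\chi=3$,
Proposition \ref{crit} shows that this restriction is not $J$-complex.

\subsection{The space $Y=\G_2/\SO(4)$}\label{g2}
Here $\SO(4)$ is the centralizer of the automorphism $s$ of the octonions which is
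$1$ on $\HM$ and $-1$ on $\HM^\perp$. The representation $\RM^7$ of $\G_2$ splits
under $\SO(4)$ into the eigenspaces $V_3$ and $V_4$ of $s$, where $V_4$ is the
standard representation and $V_3\cong\Lambda^+V_4$. We use the same letters for
the associated bundles over $Y$. The bundles
\begin{equation}\label{triv}
V_3\oplus V_4\qquad\hbox{and}\qquad \T Y\oplus\Lambda^+V_4\oplus\Lambda^-V_4
\end{equation}
come from representations of $\G_2$ and are thus trivial. Since $\G_2$ is
$2$-connected, $Y$ is simply connected and
$\pi_2(Y)\cong\pi_1(\SO(4))=\ZM/2$. Hence $H^2(Y;\ZM)=0$ and
$w_2(\Lambda^\pm V_4)=w_2(V_4)\ne0$. By \eqref{triv}, $Y$ is spin. Its Euler
characteristic is the quotient $12/4=3$ of the orders of the Weyl groups.

\begin{elem}\label{test}
For all integers $a,b$, the class $\T Y+aV_3+bV_4$ is not $J$-complex.
\end{elem}

\begin{proof}
By \eqref{triv}, this class is $\equiv\T Y+(a+b)V_3$. If $a+b$ is odd, the latter
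has $w_2\ne0$, whereas all complex bundles over $Y$ have $c_1=0$. If $a+b$ is
even, it is $\equiv\T Y$, and Proposition \ref{crit} applies.
\end{proof}

In particular $Y$ itself is $8$-obstructed.

\subsection{The oriented real Grassmannians $\oGr_p(\RM^{p+q})$, $p\ge3$, $q\ge4$}
\label{real}
The sub-bundle $V_3\oplus\RM^{p-3}$ of the trivial bundle
$\RM^7\oplus\RM^{p-3}\oplus\RM^{q-4}$ defines a map $f$ from $Y$ to the
Grassmannian $M$, with
$$f^*\T M=(V_3\oplus\RM^{p-3})\otimes(V_4\oplus\RM^{q-4}).$$
Taking the $(-1)$-eigenspaces of $s$ in $\so(7)=\fg_2\oplus\RM^7$ we get
$V_3\otimes V_4=\T Y\oplus V_4$. Thus $f^*\T M=\T Y+(q-4)V_3+(p-2)V_4$ in
$\KO(Y)$, and Lemma \ref{test} applies.

\subsection{The exceptional spaces FI, EI, EII, EV, EVI, EVIII, EIX}\label{exc}
Write $M=G/K$, with involution $\sigma$ and Cartan decomposition
$\fg=\mathfrak k\oplus\fm$. The restricted root system is of type $\F_4$, $\E_6$,
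$\E_7$ or $\E_8$, and its long roots have multiplicity one
\cite[Chapter X, Table VI]{hel}. (Here all roots count as long in the simply laced
cases.) It thus contains a subsystem $\Delta$ of type $\mathrm D_4$ made of long
roots of multiplicity one.

Consider the roots of $\fg^\CM$ with respect to a maximally split
$\sigma$-stable Cartan subalgebra. A restricted root of multiplicity one comes
from a unique root, which is fixed by $-\sigma$ and hence real. So $\Delta$ is a
subsystem of long roots of $\fg^\CM$. In the non-compact dual of $\fg$, its root
spaces generate a $\sigma$-stable split subalgebra $\so(4,4)$, on which $\sigma$
is a Cartan involution. Dually, $\fg$ contains a subalgebra $\so(8)=\so(\OM)$ on
which $\sigma$ acts as $\Ad(s)$. The inclusion $\fg_2\subset\so(8)$ then gives a
homomorphism $\G_2\to G$ mapping $\SO(4)$ into $K$, and thus a map $f:Y\to M$.

If $\alpha\in\Delta$ and $\beta\notin\Delta$ is a root of $\fg^\CM$, then
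$\langle\beta,\alpha^\vee\rangle\in\{0,\pm1\}$, because $\alpha$ is long. The
orthogonal complement of $\so(8)$ in $\fg$ is therefore a sum of trivial and
minuscule representations. The minuscule representations of $\so(8)$ are the three
$8$-dimensional ones, and each restricts to $\RM^7\oplus\RM$ on $\G_2$. So, as a
$\G_2$-module,
$$\fg=\fg_2\oplus(\RM^7\otimes W)\oplus W_0,$$
with trivial action on $W$ and $W_0$. The involution $\Ad(s)\circ\sigma$ fixes
$\fg_2$ pointwise, hence commutes with $\G_2$. By Schur's lemma it acts on the
middle summand through an involution of $W$, with eigenspaces $W_\pm$. The
$(-1)$-eigenspace of $\sigma$ in this summand is
$(V_4\otimes W_+)\oplus(V_3\otimes W_-)$. Consequently
$$f^*\T M=\T Y+(\dim W_-)V_3+(\dim W_+)V_4$$
in $\KO(Y)$, and Lemma \ref{test} applies once more.

\medskip
All Wolf spaces of dimension at least $8$ other than $\Gr_2(\CM^{n+2})$ occur in
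\ref{quat}--\ref{exc}. They are $8$-obstructed, and Theorem \ref{main} follows
from Proposition \ref{inv}. \qed

\begin{ere}\label{odd}
Let $M^{4n}$, with $n\ge3$ odd, be a compact quaternion-K\"ahler manifold of
positive scalar curvature other than $\HP^n$ and $\Gr_2(\CM^{n+2})$. Then $M$ is
simply connected and not spin \cite{s82}, and $b_2(M)=0$ \cite{ls94}. Thus
$w_2(M)\ne0$ while $H^2(M;\ZM)=0$, so $M$ is $3$-obstructed. No classification is
needed in this case.
\end{ere}

\section{Proof of Theorem \ref{sym}}\label{ssym}

Spheres, Hermitian symmetric spaces and Lie groups are weakly complex. The space
$\SU(4)/\SO(4)=\oGr_3(\RM^6)$ is stably parallelizable: the bundle associated to
the isotropy algebra $\so(3)\oplus\so(3)$ is stably inverse to the tangent bundle,
and it is trivial, being the sum of the two tautological bundles. Thus (ii)
implies (iii), which clearly implies (i).

The tangent bundle of a product restricts stably to that of each factor, so a
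product with a $k$-obstructed factor is $k$-obstructed. By Proposition \ref{inv},
it remains to prove:

\begin{epr}\label{irr}
An irreducible simply connected compact symmetric space not listed in Theorem
\ref{sym}(ii) is $9$-obstructed. If it is inner, it is $8$-obstructed.
\end{epr}

By Cartan's classification \cite{hel}, the spaces not yet covered by
\ref{quat}--\ref{exc} are the Cayley plane and the non-inner spaces
$\SU(n)/\SO(n)$ with $n=3$ or $n\ge5$, $\SU(2n)/\Sp(n)$ with $n\ge3$, and
$\E_6/\F_4$.

\subsection{The Cayley projective plane $\OP^2=\F_4/\Spin(9)$}\label{cay}
A projective line $\Sph^8\subset\OP^2$ has self-intersection $\pm1$, so
$w_8(\T\OP^2|_{\Sph^8})\ne0$. By Bott's integrality theorem, $c_4$ of a complex
bundle over $\Sph^8$ is divisible by $6$. Hence $\T\OP^2|_{\Sph^8}$ is not
$J$-complex.

\subsection{The spaces $\SU(2n)/\Sp(n)$, $n\ge3$, and $\E_6/\F_4$}
Let $\mathcal A$ be the Jordan algebra of Hermitian $n\times n$ matrices over
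$\HM$, or over $\OM$ with $n=3$. Denote by $\mathcal A_0$ its trace-free part and
by $L(x)$ the multiplication by $x$. Then $M=G/K$, where $K$ is the connected
automorphism group of $\mathcal A$ and $G\subset\U(\mathcal A^\CM)$ is the
connected group with Lie algebra $\mathfrak k\oplus iL(\mathcal A_0)$. In
particular $\T M\oplus\RM=G\times_K\mathcal A$.

The primitive idempotents of $\mathcal A$ form the projective space
$P=\HP^{n-1}$, resp.\ $P=\OP^2$. For $x\in P$ the eigenvalues of $L(x)$ are
$0,\frac12,1$, and the eigenspace for $\frac12$ is $\T_xP$. The Peirce reflection
$s_x=\exp(2\pi iL(x))$, which is $-1$ on $\T_xP$ and $1$ on its orthogonal
complement, belongs to $K$. Put
$$g(t,x)=\exp\big(2\pi it\,(L(x)-\tfrac1n)\big)\in G,\qquad 0\le t\le1.$$
Then $g(0,x)=1$ and $g(1,x)=e^{-2\pi i/n}s_x$, so $(t,x)\mapsto g(t,x)K$ defines a
map $f$ from the suspension $\Sigma P$ to $M$. The lift $g$ trivializes the
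pull-back of $G\times_K\mathcal A$ over $[0,1]\times P$, and shows that
$f^*(\T M\oplus\RM)$ has clutching function $x\mapsto s_x$. The mapping torus of
$-1$ acting on a bundle is the tensor product of this bundle with the M\"obius
bundle. As $\dim P$ is even, we obtain
$$f^*\T M=\eta\cdot\T P\quad\hbox{in}\quad\KO(\Sigma P),$$
where $\eta\in\KO(\Sph^1)=\ZM/2$ is the class of the M\"obius bundle.

Let $X=\HP^2\subset P$, resp.\ $X=\Sph^8\subset P$. In Bott's exact sequence
(cf.\ \cite[\S3]{a66})
$$\KU(X)\xrightarrow{\ r\ }\KO(X)\xrightarrow{\ \eta\ }\KO(\Sigma X)
\longrightarrow\KU(\Sigma X)$$
the last group is zero. For odd $k$ we have $\psi^k\eta=\eta$, so multiplication
by $\eta$ commutes with $\psi^k$. By \eqref{adams}, it induces an isomorphism
$$\KO(X)/\CC(X)\cong\KO(\Sigma X)/\CC(\Sigma X).$$
We saw in \ref{quat} and \ref{cay} that $\T P|_X\notin\CC(X)$. Hence $f^*\T M$ is
not $J$-complex over the $9$-dimensional complex $\Sigma X$.

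\subsection{The spaces $M_n=\SU(n)/\SO(n)$, $n=3$ or $n\ge5$}
Let $\gamma_n$ be the bundle associated to the standard representation of
$\SO(n)$. Then $\T M_n\oplus\RM=\Sym^2\gamma_n$, and $H^*(M_n;\FM_2)$ is the
exterior algebra on the classes $w_j=w_j(\gamma_n)$, $2\le j\le n$
\cite[Chapter III, \S6]{mt91}. If a bundle has Stiefel--Whitney roots $x_i$, its
symmetric square has total Stiefel--Whitney class $\prod_{i<j}(1+x_i+x_j)$.

\subsubsection{Case I: $n$ is odd.}
Here $w_2(M_n)=(n-2)w_2=w_2$, so $w_3(M_n)=\Sq^1w_2=w_3\ne0$, and $M_n$ is
$3$-obstructed.

\subsubsection{Case II: $n\ge6$ is even.}
The restriction of $\T M_n$ to $M_5$ is stably
$\Sym^2\gamma_5+(n-5)\gamma_5\equiv\xi$, where $\xi:=\Sym^2(\gamma_5\oplus\RM)$.
We claim that $w_8(\xi)\ne0$.

The space $H^8(M_5;\FM_2)$ is spanned by $w_3w_5$. We thus need the coefficient of
$e_3e_5$ in $\prod_{0\le i<j\le5}(1+x_i+x_j)$, where $x_0=0$ and $e_j$ are the
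elementary symmetric functions of $x_1,\ldots,x_5$. We compute it over $\ZM$,
setting $e_1=e_2=e_4=0$. The only non-zero power sums $s_k=\sum x_i^k$ with
$1\le k\le8$ are then
$$s_3=3e_3,\qquad s_5=5e_5,\qquad s_6=3e_3^2,\qquad s_8=8e_3e_5.$$
The power sums of the $x_i+x_j$ are
$$S_k=(6-2^{k-1})s_k+\frac12\sum_{0<j<k}\binom kj s_js_{k-j}.$$
Thus $S_1=S_2=S_4=S_7=0$, $S_3=6e_3$, $S_5=-50e_5$ and $S_8=-136e_3e_5$. The
component of degree $8$ of $\exp\sum_k(-1)^{k-1}S_k/k$ is
$-S_8/8+S_3S_5/15=-3e_3e_5$, which proves the claim.

On the other hand, the mod $2$ cohomology of $M_5$ in degrees $2,4,6$ is spanned
by $w_2$, $w_4$, $w_2w_4$, and $\Sq^1$ maps these to the non-zero classes $w_3$,
$w_5$, $w_3w_4+w_2w_5$. So the integral cohomology in these degrees is finite of
odd order. If $\theta$ is a complex bundle over the $8$-skeleton, some odd
multiple $m\theta$ is therefore stably trivial over the $7$-skeleton, and comes
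from a wedge of $8$-spheres. As in \ref{cay}, this gives $w(\theta)^m=1$, whence
$w(\theta)=1$. Since $w_8(\xi)$ remains non-zero on the $8$-skeleton, $\xi$ is not
$J$-complex there, and $M_n$ is $8$-obstructed.

\medskip
This proves Proposition \ref{irr} and Theorem \ref{sym}. \qed

\section{Proof of Theorem \ref{hom}}

One further test space is needed.

\begin{elem}\label{sp4}
Let $H_1,H_2$ be the complex rank $2$ bundles over
$B=\Sp(4)/(\Sp(1)\times\Sp(1)\times\U(2))$ associated to the two factors $\Sp(1)$,
and let $\xi$ be the real form of $H_1\otimes H_2$. Then $\xi$ is not $J$-complex
over the $8$-skeleton of $B$.
\end{elem}

\begin{proof}
Let $u_i=c_2(H_i)$ and let $c_1,c_2$ be the Chern classes of the $\U(2)$-bundle.
By Borel's theorem \cite{b53}, $H^*(B;\ZM)$ is torsion-free and is generated by
these classes, with the defining relation
$$(1+u_1)(1+u_2)(1+c_1+c_2)(1-c_1+c_2)=1.$$
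Modulo $2$, the relations of degree at most $8$ are $u_1+u_2=c_1^2$ and
$u_1u_2=c_1^4+c_2^2$. So $H^6(B;\FM_2)$ has the basis $u_1c_1$, $c_1^3$, $c_1c_2$,
and $H^8(B;\FM_2)$ has the basis $u_1c_1^2$, $u_1c_2$, $c_1^4$, $c_1^2c_2$,
$c_2^2$. The subspace $\Sq^2H^6(B;\FM_2)$ is spanned by $u_1c_1^2$ and $c_1^4$,
and does not contain $u_1u_2$. There is thus a class $y\in H_8(B;\ZM)$ on which
$u_1u_2$ is odd and whose reduction mod $2$ annihilates $\Sq^2H^6(B;\FM_2)$.

In the Atiyah--Hirzebruch spectral sequence for the spin bordism of $B$, the
differential $d_2$ on the bottom row is reduction mod $2$ followed by the dual of
$\Sq^2$, cf.\ \cite{t93}. So $d_2y=0$. As $\Omega_j^{\Spin}=0$ for $j=3,5,6,7$, the
only other possible targets are subquotients of $H_5(B;\FM_2)=0$ and
$H_3(B;\ZM)=0$. Hence $y$ is represented by a map $f:X\to B$ from a closed spin
$8$-manifold, which we may take connected. From
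$$H_1\otimes H_2-4=(H_1-2)(H_2-2)+2(H_1-2)+2(H_2-2)$$
we see that $\ind(f^*\xi)$ has the parity of $\langle u_1u_2,y\rangle$, which is
odd. We conclude by Proposition \ref{crit}.
\end{proof}

Let $M$ be as in Theorem \ref{hom}. By Proposition \ref{inv}, $M$ is not
$8$-obstructed. We can write $M=G/H$, with $G$ compact and simply connected and
$H$ connected of maximal rank. By \cite{bs49}, $H$ splits along the simple factors
of $G$, so we may assume that $G$ is simple. This reduction, as well as the
restriction to fibres used below, follows \cite{ms14}.

Decompose the complexification of a real $H$-module $U$ according to the
characters $\lambda$ of the centre $Z(H)$. The summands with $\lambda^2\ne1$ are
exchanged in pairs by conjugation, and together give a submodule of $U$ with an
invariant complex structure. Each summand with $\lambda^2=1$ is the
complexification of a real submodule $U_\lambda$. If $\Lambda$ denotes the set of
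characters of order $2$, the associated bundles thus satisfy
\begin{equation}\label{dec}
U\equiv U_1+\sum_{\lambda\in\Lambda}U_\lambda.
\end{equation}
By \cite{bs49}, $H$ is the identity component of the centralizer of $Z(H)$. The
isotropy representation $\fm$ therefore has $\fm_1=0$, and
$\T M\equiv\sum_{\lambda\in\Lambda}\fm_\lambda$. If all these summands vanish we
are done, so we assume that some of them do not.

Let $\lambda\in\Lambda$ with $\fm_\lambda\ne0$. Then $\fl=\fh\oplus\fm_\lambda$ is
the Lie algebra of the identity component $L$ of the centralizer of
$\ker\lambda$, and $L/H$ is a simply connected inner symmetric space. Its normal
bundle in $M$ is trivial, since it is a fibre of $G/H\to G/L$. So $L/H$ is not
$8$-obstructed. It has no Hermitian factor, because the identity component of
$Z(H)$ acts trivially on $\fm_\lambda$. By Proposition \ref{irr}, all its factors
are spheres, given by pairs $(\so(2k+1),\so(2k))$ with $k\ge2$. It follows that
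$G$ is of type $\mathrm B_n$, $\mathrm C_n$ or $\F_4$, and that for every
$\lambda\in\Lambda$ all weights of $\fm_\lambda$ are short roots of $G$.

Let $V$ be the real $G$-module $\RM^{2n+1}$, the real form of
$\Lambda^2_0\CM^{2n}$, or $\RM^{26}$ respectively. Its non-zero weights are the
short roots, each with multiplicity one. Comparing weights, we get
$V_\lambda\cong\fm_\lambda$ for all $\lambda\in\Lambda$. The bundle associated to
$V$ is trivial, so \eqref{dec} gives $\T M\equiv V_1$. The non-zero weights of
$V_1$ are the short roots of $G$ which are roots of $H$. If there are none, $V_1$
is a trivial module and $M$ is weakly complex.

Suppose finally that there is such a root $\beta$. Choose a weight $\alpha$ of
some $\fm_\lambda$, $\lambda\in\Lambda$; it is a root of an ideal $\so(2k+1)$ of
$\fl$. The roots of $\so(2k)$ are long, so $\beta$ belongs to another ideal of
$\fl$. Hence $\alpha\perp\beta$ and $\alpha+\beta$ is not a root of $G$. In
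$\mathrm B_n$ and $\F_4$, however, the sum of two orthogonal short roots is always
a root. Thus $G=\Sp(n)$, and by \cite{bs49}
$$H=\Sp(p_1)\times\cdots\times\Sp(p_l)\times\U(q_1)\times\cdots\times\U(q_m).$$
The non-zero $\fm_\lambda$, $\lambda\in\Lambda$, are the real forms of
$\CM^{2p_i}\otimes\CM^{2p_j}$, $i<j$, for which
$L/H=\Gr_{p_i}(\HM^{p_i+p_j})$. So $l\ge2$ and all $p_i$ equal $1$. The existence
of $\beta$ then forces $q_j\ge2$ for some $j$. A block embedding
$\Sp(4)\subset\Sp(n)$ now gives a map $B\to M$. The summand with $(i,j)=(1,2)$
pulls back to the bundle $\xi$ of Lemma \ref{sp4}, and the other $\fm_\lambda$ pull
back to complex or trivial bundles. Hence $M$ is $8$-obstructed, a
contradiction. \qed

\begin{ere}
The last step shows that $\Sp(p+q)/(\Sp(1)^p\times U)$ is not weakly complex when
$p\ge2$ and $U$ is a non-abelian connected subgroup of rank $q$ of $\U(q)$. These
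spaces appear in the list of weakly complex spaces in \cite[Theorem 1.1]{ms14}
(arXiv version). For this reason we have not relied on that classification.
\end{ere}

\section{Proof of Theorem \ref{sharp}}

\subsection{Manifolds with the cohomology of $\HP^n$}
Let $N$ be a closed manifold with the mod $2$ cohomology ring of $\HP^n$, $n\ge2$.
Then $H^*(N;\ZM_{(2)})=\ZM_{(2)}[u]/(u^{n+1})$ with $\deg u=4$. The
Atiyah--Hirzebruch spectral sequence collapses after localization at $2$, so
$\KU(N)\otimes\ZM_{(2)}$ has a basis $z,z^2,\ldots,z^n$ with
$\ch(z)=u+\frac a{12}u^2+\cdots$ for some $a\in\QM$. Comparing Chern characters
gives $\psi^2z=4z+az^2+\cdots$. As $\psi^2z$ is congruent to $z^2$ mod $2$, the
number $a$ is a unit of $\ZM_{(2)}$. Replacing $(z,u)$ by $(az,au)$, we may assume
that $a=1$.

Suppose that $\T N=r\theta$, with $\theta=sz+tz^2+\cdots$ and
$s,t\in\ZM_{(2)}$. From $\ch_2=-c_2$ and $\ch_4=\frac1{12}(c_2^2-2c_4)$ we get
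$$c_2(\theta)=-su,\qquad c_4(\theta)=\big(\tfrac12s(s-1)-6t\big)u^2.$$
The Steenrod squares of $N$ are determined by $\Sq\,u=u+u^2$, so Wu's formula
gives $w(N)=(1+u)^{n+1}$, as for $\HP^n$. Comparing $w_4$ and $w_8$ with $c_2$ and
$c_4$, we find $s=n+1$ mod $4$. On the other hand, the index
$$\ch(z)^{n-1}\,\mathrm{Td}(\theta)[N]=\tfrac1{12}(n-1-s)\,u^n[N]$$
belongs to $\ZM_{(2)}$, and $u^n[N]$ is a unit. So $s=n-1$ mod $4$. This
contradiction proves (i).

\subsection{A weakly complex manifold with the cohomology of $\oGr_4(\RM^8)$}
We keep the notation of \ref{g2}. By \cite[\S17.3]{bh58},
$$R:=H^*(Y;\FM_2)=\FM_2[w_2,w_3]/(w_2^3+w_3^2,\ w_2^2w_3),\qquad w_j=w_j(V_3).$$
This algebra has dimension $7$, and its components of degrees $4$ and $8$ are
spanned by $w_2^2$ and $w_2^4$. Put $\omega=p_1(V_3)$; then $\omega^2[Y]$ is odd.
For an oriented bundle $V$ of rank $4$ one has, rationally,
$p_1(\Lambda^\pm V)=p_1(V)\pm2e(V)$ and $p_2(V)=e(V)^2$. Hence \eqref{triv} gives
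$$p_1(V_4)=-\omega,\quad e(V_4)=\omega,\quad p_1(\Lambda^-V_4)=-3\omega,\quad
p_1(Y)=2\omega.$$

\subsubsection{The construction.}
Since $3$ is prime to the order of the Weyl group of $\SO(3)$, there is a self-map
of $B\SO(3)$ acting by $3^j$ on $H^{2j}(B\SO(3);\QM)$, the unstable Adams operation
\cite{s70}, \cite{w74}. Applying it to $V_3$ we obtain an oriented rank $3$ bundle
$W$ with $p_1(W)=9\omega$ rationally. As $p_1(W)^2[Y]$ is odd, $w_2(W)$ is non-zero,
and so equals $w_2(\Lambda^-V_4)$. The pair $(W,\Lambda^-V_4)$ therefore lifts
along $\SO(4)\to\SO(3)\times\SO(3)$ to a rank $4$ bundle $V'$, with
$p_1(V')=e(V')=3\omega$ rationally. As $e(V')^2[Y]$ is odd, $w_4(V')\ne0$, and
$$w(V')=w(V_4)=1+w_2+w_3+w_2^2.$$

Let $N$ be the fibre product over $Y$ of the sphere bundles of $V_4\oplus\RM$ and
$V'\oplus\RM$. It is a simply connected closed $16$-manifold. If $a,b$ are the
pull-backs of the Thom classes of $V_4$ and $V'$, then
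\begin{equation}\label{ring}
\begin{gathered}
H^*(N;\FM_2)=R[a,b]/(a^2+w_2^2a,\ b^2+w_2^2b),\\
\Sq\,a=w(V_4)\,a,\qquad \Sq\,b=w(V_4)\,b.
\end{gathered}
\end{equation}
Stably, $\T N$ is the pull-back of $\T Y+V_4+V'$. To see that $N$ is weakly
complex, it is enough to show that $\zeta:=\T Y+V_4+V'-4V_3\equiv0$.

The class $\zeta$ is spin and $p_1(\zeta)$ vanishes rationally. The group
$H^4(Y;\ZM)$ has no $2$-torsion, since it is infinite and
$\dim H^4(Y;\FM_2)=1$. So an odd multiple $m\zeta$ is trivial over the
$7$-skeleton, and is the pull-back of some $\zeta_0\in\KO(\Sph^8)$ under a map of
degree one. By \eqref{as}, $\ind(V_4)=0$ and $\ind(V')=-\omega^2[Y]$ is odd. By
Proposition \ref{crit}, $\ind(\T Y)$ is odd as well. Thus
$\ind(\zeta_0)=m\,\ind(\zeta)$ is even. As $\ind:\KO(\Sph^8)\to\ZM$ is an
isomorphism, $\zeta_0$ is divisible by $2$, and $\zeta\equiv m\zeta\equiv0$.

\subsubsection{The cohomology of $M=\oGr_4(\RM^8)$.}
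This ring is studied in \cite{cjp}; we derive the presentation we need directly.
Write $M=\Spin(8)/K$ with $K=\Sp(1)^4/\{\pm1\}$. Let $Q_i$ be the adjoint bundle of
the $i$-th factor, and $\gamma_{ij}$ the real rank $4$ bundle given by the tensor
product of the standard representations of the $i$-th and $j$-th factors,
oriented so that $\Lambda^+\gamma_{ij}=Q_i$ and $\Lambda^-\gamma_{ij}=Q_j$. All
these bundles have the same classes $w_2$ and $w_3=\Sq^1w_2$. The vector and
half-spin representations of $\Spin(8)$ show that
\begin{equation}\label{three}
\gamma_{12}\oplus\gamma_{34},\qquad\gamma_{13}\oplus\gamma_{24},\qquad
\gamma_{14}\oplus\gamma_{23}
\end{equation}
are trivial. Put $a=w_4(\gamma_{12})$ and $b=w_4(\gamma_{13})$. The relation
$w(\gamma_{12})w(\gamma_{34})=1$ amounts to
\begin{equation}\label{rel}
w_4(\gamma_{34})=a+w_2^2,\qquad w_2^3=w_3^2,\qquad w_2^2w_3=0,\qquad a^2=w_2^2a.
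\end{equation}
Likewise $b^2=w_2^2b$. As $a$ is a top Stiefel--Whitney class,
$\Sq\,a=w(\gamma_{12})a=(1+w_2+w_3+w_2^2)a$, and similarly for $b$. By \eqref{ring}
we obtain a ring homomorphism $\varphi:H^*(N;\FM_2)\to H^*(M;\FM_2)$ which commutes
with the Steenrod squares.

Both rings have dimension $28$. For $N$ this follows from \eqref{ring}. For $M$,
the standard presentation of the cohomology of the unoriented Grassmannian and the
computation \eqref{rel} give
$H^*(\Gr_4(\RM^8);\FM_2)/(w_1)=R[a]/(a^2+w_2^2a)$, of dimension $14$. The kernel of
multiplication by $w_1$ has the same dimension as its cokernel, and the Gysin
sequence of the double cover gives $28$.

It remains to prove that $\varphi$ is injective. By Poincar\'e duality on $N$, it
suffices to show that $w_2^4ab\ne0$ on $M$. Let $u_i=\frac14p_1(Q_i)\in H^4(M;\QM)$,
so that $e(\gamma_{ij})=u_i-u_j$ and $p_1(\gamma_{ij})=2(u_i+u_j)$. By
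\eqref{three}, $\sum u_i=0$. Set
$$\alpha=e(\gamma_{12}),\qquad\beta=e(\gamma_{13}),\qquad
\rho=p_1(\gamma_{14})=u_1-u_2-u_3+u_4.$$
The vanishing of the Euler classes of the first two bundles in \eqref{three}, and
of $p_3$ of the third one, reads
$$\alpha^2=\rho\alpha,\qquad\beta^2=\rho\beta,\qquad
\rho(\rho-2\alpha)(\rho-2\beta)=0.$$
Multiplying the last relation by $\alpha$ we get
$\alpha^4=\rho^3\alpha=2\rho^2\alpha\beta$. Now four independent vectors of $\RM^8$
define a transverse section of $4\gamma_{12}$, whose zeros are the two orientations
of the orthogonal $4$-plane. They count with the same sign, because
$\Gr_4(\RM^8)$ and four times its tautological bundle are orientable. So
$\alpha^4[M]=\pm2$ and $\rho^2\alpha\beta[M]=\pm1$. Reducing mod $2$ gives
$w_2^4ab\ne0$, which proves (ii).

\subsection{A manifold homotopy equivalent to $\Gr_2(\CM^8)\times\CP^1$}
The Wolf space $X=\Gr_2(\CM^8)$ is spin, of dimension $24$. Let $Q$ be its
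quaternionic structure bundle, so that $Q^\CM=\Sym^2H$ for a locally defined bundle
$H$ of rank $2$. The class $\xi=(\psi^3-1)Q\in\KO(X)$ satisfies
$$\xi^\CM=\Sym^6H-\Sym^4H-\Sym^2H+1.$$
The index of the Dirac operator of $X$ twisted by $\Sym^pH$ is $0$ for $p=0,2,4$
and $1$ for $p=6$ (\cite[Theorem 5.1]{ls94}, cf.\ \cite[\S2]{gms}). So the index for
$\xi^\CM$ is $1$. As in \cite{gms}, it follows that $\xi\not\equiv0$, since in
dimensions divisible by $4$ the index for $\theta+\bar\theta$ is even.

By the Adams conjecture, $J(m\xi)=0$ for some power $m$ of $3$. There is thus a
degree one normal map $f:X'\to X$ for the stable bundle $-\T X-m\xi$ over $X$.
Take its product with the identity of the disc $D^3$. Both $X\times D^3$ and its
boundary are simply connected, so by the $\pi$-$\pi$ theorem
\cite[Theorem 3.3]{w70} this product is normally cobordant to a homotopy
equivalence of pairs. On the boundary we obtain a closed manifold $N$ and a
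homotopy equivalence $g:N\to X\times\CP^1$ such that $\T N$ is stably the pull-back
of $\T X+m\xi\equiv\xi$. If $N$ were weakly complex, pulling back by a homotopy
inverse of $g$ and restricting to $X$ would give $\xi\equiv0$. This proves (iii)
and completes the proof of Theorem \ref{sharp}. \qed

\begin{ere}
The class $\xi$ above is $J$-complex and has odd index. So Proposition \ref{crit}
fails in dimension $24$, and an odd index on $M$ itself, as in \cite{gms}, is not
in general an obstruction for the homotopy type of $M$.
\end{ere}

\end{document}
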